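\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PL}{\mathbb{P}_{\mathcal{L}}}
\newcommand{\EL}{\mathbb{E}_{\mathcal{L}}}
\newcommand{\vt}{\vartheta}
\newcommand{\tth}{\widetilde{\theta}}
\newcommand{\tm}{\widetilde{m}}
\newcommand{\ud}{\underline{\delta}}
\newcommand{\bk}{\bar{k}}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

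\title{The sharp moment condition for tightness of branching random walk in time-inhomogeneous random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_n$ be the maximum of a branching random walk with standard normal steps in which every particle of generation $k-1$ has $\cL_k\ge2$ children, the $\cL_k$ being i.i.d. Kriechbaum defined a centering $m_n$ by means of a barrier probability and showed that $M_n-m_n$ is tight under the annealed law if $\log\cL_1$ has finite variance. Assuming only that $\log \cL_1$ is integrable, so that $m_n$ is defined, we prove that $M_n-m_n$ is tight if and only if $\mathbb E[(\log\cL_1)^{3/2}]<\infty$, and that it then converges in law. The obstruction is an explicit functional $R_n$ of the convex minorant of the environment: $M_n-m_n-R_n$ converges in law as soon as $\log\cL_1$ has a moment of some order $p>1$.
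\end{abstract}

\section{Introduction}
\subsection{Model definition and main results}

Under $\mathbb P$, let $\cL=(\cL_k)_{k\in\N}$ be i.i.d.\ integers with $\cL_1\ge2$ and $\mathbb E[\log\cL_1]<\infty$. This sequence is the \emph{environment}. Generation $0$ consists of one particle at the origin. Each particle of generation $k-1$ has $\cL_k$ children, whose displacements from the parent are independent standard normal variables. A particle $u$ has generation $|u|$ and position $V(u)$, and $M_n:=\max_{|u|=n}V(u)$. The \emph{quenched} law, that is the law given $\cL$, is $\PL$. The \emph{annealed} law is $P:=\mathbb P\otimes\PL$.

The following centering was introduced by Kriechbaum \cite{K}.

\begin{definition}\label{def:mn}
Fix $\xi_0\le-1$ and a standard Brownian motion $B$ independent of $\cL$. Set
\[
\vt:=\sqrt{2\mathbb E[\log\cL_1]},\qquad K_n:=\sum_{k=1}^n\Big(\log\cL_k+\frac{\vt^2}2\Big),\qquad W_n:=\frac{K_n}{\vt}-n\vt,
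\]
extend $W$ to real times by linear interpolation, and set
\[
p_n:=\PL\big[\forall_{s\in[0,n]}\ \xi_0+B_s\le W_s,\ B_n-W_n\in[-1,0]\big],\qquad m_n:=\vt^{-1}(K_n+\log p_n).
\]
\end{definition}

The main theorem of \cite{K} says that $(M_n-m_n)_{n\in\N}$ is tight under $P$ if $\log\cL_1$ has finite variance. Convergence in law is left there as an open problem. We determine exactly which environments have these two properties. By a \emph{randomly shifted Gumbel law} we mean a law with distribution function $x\mapsto E[\exp(-\Xi e^{-\vt x})]$, for some random variable $\Xi\in(0,\infty)$.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}[(i)]
\item $\mathbb E[(\log\cL_1)^{3/2}]<\infty$.
\item Under $P$, $M_n-m_n$ converges in distribution to a randomly shifted Gumbel law.
\item Under $P$, $(M_n-m_n)_{n\in\N}$ is tight.
\item For some deterministic sequence $(c_n)$, $(M_n-m_n-c_n)_{n\in\N}$ is tight under $P$.
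\end{enumerate}
\end{theorem}

The exponent $3/2$ comes from a term that is missing from $m_n$.

\begin{definition}\label{def:Rn}
Let $\check W$ be the greatest convex minorant of $W$ on $[0,n]$, and let $w_k:=\check W_k-\check W_{k-1}$ for $1\le k\le n$. Set
\[
\rho(w):=\sqrt{\vt^2+2\vt w}-\vt-w+\frac{w^2}{2\vt},\qquad R_n:=\sum_{k=1}^n\rho(w_k),\qquad \tm_n:=m_n+R_n .
\]
\end{definition}

\begin{theorem}\label{thm:corr}
\begin{enumerate}[(a)]
\item If $\mathbb E[(\log\cL_1)^p]<\infty$ for some $p>1$, then under $P$, $M_n-\tm_n$ converges in distribution to a randomly shifted Gumbel law.
\item Without this assumption, $(M_n-\tm_n)/(1+\log n)^3$ is still tight under $P$.
\end{enumerate}
\end{theorem}

The open problem in \cite{K} also mentions the quenched law. In the almost sure sense the answer is negative, even for bounded $\cL_1$.

\begin{theorem}\label{thm:quenched}
Suppose that $\cL_1$ is not constant and that $\mathbb E[(\log\cL_1)^p]<\infty$ for some $p>1$. Then for $\mathbb P$-almost every $\cL$, the sequence $(M_n-m_n)_{n\in\N}$ is not tight under $\PL$.
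\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item Theorem \ref{thm:corr}(a) is derived from two statements about deterministic environments, Theorems \ref{thm:tight} and \ref{thm:conv}. The first gives uniform exponential tails for $M_n-\tm_n$.
\item Like \cite{K}, we treat only Gaussian steps. We do not decide whether $M_n-\tm_n$ is tight when $\log\cL_1$ has no moment of order greater than one. Theorem \ref{thm:main} does cover that case.
\end{enumerate}
\end{remark}

\subsection{Literature}

The closest earlier work is \cite{K}. It builds on Mallein and Mi\l o\'s \cite{MM1}, who allow general reproduction laws and show that $M_n-K_n/\vt$ is asymptotic in probability to a negative multiple of $\log n$. In the present model their hypotheses include $\mathbb E[\cL_1^2]<\infty$. Both papers use the estimates of \cite{MM2} for a Brownian motion above a quenched random wall, and both need $W$ to be diffusive. Our proofs do not use these estimates, since here $W$ may fluctuate on a much larger scale than $B$.

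Fang \cite{F} gives conditions for tightness around the quenched median, without locating the median. For environments that are random in time, Hong and Liang \cite{HL} study the derivative martingale and Hou \cite{H} studies lower deviations of $M_n$. Tightness in environments that are random in space is treated in \cite{CDO,CD}. In the homogeneous case, convergence in law is due to Bachmann \cite{Ba} for log-concave steps and to A\"id\'ekon \cite{A} in general; see also \cite{BDZ}.

Several of our tools are borrowed. That a convex hull governs the leading order of the maximum is known from generalized random energy models \cite{BK} and from branching random walks in macroscopically varying environments \cite{FZ,Ma}. We use moment computations under a curved barrier as in \cite{K,MM1}, and we separate the first and last generations as in \cite{A,BDZ}. The FKG inequality is applied to random barriers in \cite{MM2,K}, log-concavity in the barrier appears in \cite{MM2}, and log-concavity was brought to the study of the maximum in \cite{Ba}. The law of $\check W$ is taken from Abramson and Pitman \cite{AP}.

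\subsection{Structure of the paper}

Section \ref{sec:prelim} contains preliminaries and Section \ref{sec:structure} an informal outline. Section \ref{sec:proof} reduces Theorems \ref{thm:main} and \ref{thm:corr} to five statements. The two main ones are proved in Section \ref{sec:moments}, using barrier estimates from Section \ref{sec:barrier}. The other three are proved in Sections \ref{sec:crude} and \ref{sec:env}. Section \ref{sec:quenched} proves Theorem \ref{thm:quenched}.

\subsection{Notation}

We put $\ell(t):=1+\log t$ for $t\ge 1$, and $\bk:=1+\min\{k,n-k\}$ for $0\le k\le n$. The centred normal density of variance $t$ is $\varphi_t$, and $\varphi:=\varphi_1$. The ancestor of $u$ in generation $k$ is $u_k$, and $u\wedge u'$ is the most recent common ancestor of $u$ and $u'$. For a measure $Q$ we write $Q[F]$ for the integral of $F$. Positive constants $c,C$ may change at each occurrence. They may depend on $\vt$, $\xi_0$ and the parameters $\gamma,\Gamma$ introduced below, but not on $n$ or otherwise on the environment.

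\section{Preliminaries: The Convex Minorant and a Many-to-One Lemma}\label{sec:prelim}

In this section $\vt$ is a fixed parameter and $(\cL_1,\dots,\cL_n)$ is a deterministic vector of integers $\cL_k\ge2$. Definitions \ref{def:mn} and \ref{def:Rn} still make sense.

\begin{definition}
Set $d_s:=W_s-\check W_s\ge0$ and $\theta_k:=\sqrt{\vt^2+2\vt w_k}$. For $0<k<n$ set
\[
\delta_k:=\theta_{k+1}-\theta_k,\qquad \delta_k':=w_{k+1}-w_k,\qquad \ud_k:=\min\{\delta_k,\delta_k'\}.
\]
The set of \emph{corners} is $\cV:=\{0,n\}\cup\{k:\delta_k>0\}$.
\end{definition}

The numbers $\delta_k,\delta'_k,\ud_k$ are non-negative and vanish off $\cV$, while $d$ vanishes on $\cV$. Each $\theta_k^2/2$ is an average of some of the $\log\cL_j$, so $\theta_k\ge\sqrt{2\log2}>1.1$. Moreover
\begin{equation}\label{eq:pop}
\prod_{j\le k}\cL_j=\exp\Big(\vt d_k+\frac12\sum_{j\le k}\theta_j^2\Big).
\end{equation}
Below, $\eta$ is a standard Brownian motion under $\mathbf P$, started at $0$ unless stated otherwise.

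\begin{lemma}[Many-to-one]\label{lem:mto}
For $\lambda\in\R$ set
\[
\tth_k:=\theta_k-\frac\lambda n,\qquad \lambda_k:=\frac12\sum_{j\le k}(\theta_j^2-\tth_j^2),\qquad \eta_k(u):=\sum_{j\le k}\tth_j-V(u_k).
\]
Let $0\le k<k'\le n$ and $F\ge0$. Given a particle $v$ of generation $k$ with $\eta_k(v)=\zeta$, the expected sum of $F(\eta_{k+1}(u),\dots,\eta_{k'}(u))$ over the descendants $u$ of $v$ in generation $k'$ equals $\mathbf E[e^{Y_{k,k'}}F(\eta_{k+1},\dots,\eta_{k'})\mid\eta_k=\zeta]$, where
\begin{equation}\label{eq:Y}
Y_{k,k'}:=\vt(d_{k'}-d_k)+\lambda_{k'}-\lambda_k+\tth_{k'}\eta_{k'}-\tth_{k+1}\eta_k-\sum_{k<j<k'}\delta_j\eta_j .
\end{equation}
\end{lemma}
\begin{proof}
The increments of $\eta(u)$ are independent normals with means $\tth_j$. Their density relative to standard normals is $\exp\sum_j(\tth_j(\eta_j-\eta_{j-1})-\tth_j^2/2)$. Multiply by the number of descendants, given by \eqref{eq:pop}, and sum by parts.
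\end{proof}

\begin{lemma}\label{lem:pi}
Set
\[
\pi_n:=\mathbf E\Big[\exp\Big(w_n\eta_n-\sum_{0<k<n}\delta_k'\eta_k\Big);\ \forall_{s\in[0,n]}\ \eta_s\ge\xi_0-d_s,\ \eta_n\in[0,1]\Big].
\]
Then
\begin{equation}\label{eq:tm}
p_n=\exp\Big(-\frac12\sum_{k\le n}w_k^2\Big)\pi_n,\qquad \tm_n=\sum_{k\le n}\theta_k+\vt^{-1}\log\pi_n .
\end{equation}
If $\max_k|w_k|\le\Gamma$ and $|\cV|\le\Gamma\ell(n)$, then $e^{-C\ell(n)^2}\le\pi_n\le C$.
\end{lemma}
\begin{proof}
The first identity is the Cameron--Martin formula for $\check W-B$, followed by summation by parts. The second follows because $K_n/\vt=\sum_k(\vt+w_k)$. The upper bound holds since $\sum_k\delta'_k\le2\Gamma$ and $\eta\ge\xi_0$ on $\cV$. For the lower bound, require $\eta\in[0,1]$ on $\cV$ and $\eta\ge-1$ on $[0,n]$. A Brownian bridge of length $m$ with non-negative endpoints stays above $-1$ with probability at least $1-e^{-2/m}$. So this event has probability at least $(cn^{-3/2})^{|\cV|}$, and on it the integrand is at least $c$.
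\end{proof}

\begin{definition}\label{def:reg}
Let $\gamma\in(0,1/4]$ and $\Gamma\ge1$. The environment $(\cL_1,\dots,\cL_n)$ is \emph{$(\gamma,\Gamma)$-regular} if for all $1\le k\le n$,
\[
|W_k|+|W_n-W_{n-k}|\le\Gamma k^{1-\gamma},\qquad |\cV\cap[0,k]|+|\cV\cap[n-k,n]|\le\Gamma\ell(k).
\]
A sequence of $(\gamma,\Gamma)$-regular environments $\cL^{(n)}$ of length $n$ is \emph{stable} if, for each $k$, both $\cL^{(n)}_k$ and $\cL^{(n)}_{n+1-k}$ are eventually constant in $n$.
\end{definition}

\begin{lemma}\label{lem:reg}
In a $(\gamma,\Gamma)$-regular environment, $d_k\le C\bk$ and
\[
|w_k|+|\theta_k-\vt|\le C\bk^{-\gamma},\qquad |\delta_k-\delta_k'|\le C\bk^{-\gamma}\ud_k,\qquad \sum_{k:\,\bk\ge t}(\delta_k+\delta_k')\le Ct^{-\gamma}.
\]
Along a stable sequence, $w_k$, $d_k$, $w_{n+1-k}$ and $d_{n-k}$ converge for each fixed $k$.
\end{lemma}
\begin{proof}
The sequence $-\Gamma k^{1-\gamma}$ is convex and lies below $W$, hence below $\check W$. So $d_k\le2\Gamma k^{1-\gamma}$ and $w_k\ge\check W_k/k\ge-\Gamma k^{-\gamma}$. Arguing from the other end gives $d_k\le 2\Gamma(n-k)^{1-\gamma}$ and $w_k\le\Gamma(n-k+1)^{-\gamma}$. The remaining bounds follow from the monotonicity of $w$ and from $\delta_k'=\delta_k(\theta_k+\theta_{k+1})/(2\vt)$.

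The value $\check W_k$ is the minimum, over $i\le k\le j$, of the height at $k$ of the chord of $W$ over $[i,j]$. For $j\ge J\ge 2k$ this height is within $C_kJ^{-\gamma}$ of $W_i$. The chords with $j<J$ are eventually constant along a stable sequence. Hence $\check W_k$ converges. The other end is symmetric.
\end{proof}

A \emph{chain} on $\{s,\dots,t\}$ is a law of $(\eta_k)_{s<k<t}$, with fixed boundary values $\eta_s,\eta_t$, whose density is proportional to
\begin{equation}\label{eq:chain}
\prod_{s<k\le t}\varphi(\eta_k-\eta_{k-1})\prod_{s<k<t}e^{-a_k\eta_k}\one_{\{\eta_k\ge c_k\}},\qquad a_k\in\R,\ c_k\in[-\infty,\infty).
\end{equation}
This density $f$ is log-concave and satisfies $f(\eta\vee\eta')f(\eta\wedge\eta')\ge f(\eta)f(\eta')$. The following classical results therefore apply.

\begin{fact}\label{fact:chain}
\begin{enumerate}[(a)]
\item (FKG inequality, \cite{KR}.) Increasing functions are positively correlated under a chain. Hence a chain increases stochastically when $\eta_s$, $\eta_t$ or the $c_k$ are raised, or the $a_k$ are lowered, since each of these changes multiplies the density by an increasing function.
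\item (Pr\'ekopa \cite{Pr}.) Marginals of log-concave functions are log-concave. A measure $Q$ with log-concave density satisfies $Q[(1-s)A+sA']\ge Q[A]^{1-s}Q[A']^s$ for convex sets $A,A'$ and $s\in(0,1)$.
\end{enumerate}
\end{fact}

\section{Structure of the proof}\label{sec:structure}

This section is heuristic and is not used later. The best trajectories of the branching random walk have speed about $\theta_k$ at time $k$, so $M_n\approx\sum_k\theta_k$. The cheapest way for $B$ to realize the event in $p_n$ is to follow $\check W$, so $m_n\approx\sum_k(\vt+w_k-w_k^2/(2\vt))$. Thus $m_n$ replaces $\theta_k$ by its second order Taylor polynomial in $w_k$, and $R_n$ is the sum of the remainders.

The minorant has on average $1/j$ linear pieces of length $j$. Such a piece has an increment distributed as $W_j$, and contributes about $W_j^3/(2\vt^2j^2)$ to $R_n$. One step of size $j^{2/3}$ makes this contribution of order one. So $R_n$ should be tight exactly when $\sum_j\mathbb P[|W_1|>j^{2/3}]<\infty$.

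The main work is to show that the two approximations above have the same error, up to $O(1)$. By \eqref{eq:Y} and Lemma \ref{lem:pi}, both errors are described by a Gaussian path above a wall close to $-d$, which is pulled towards the wall at the corners. We compare both with one reference chain. Since there are few corners, keeping this chain high during its first $k$ steps costs only a factor $e^{-C\ell(k)^3}$. By log-concavity, raising the wall by a fraction $k^{-\gamma/2}$ of that amount then costs a factor $\exp(-Ck^{-\gamma/2}\ell(k)^3)$. The product of these factors over dyadic $k$ converges. The precise shape of the wall therefore matters only near times $0$ and $n$, which gives tightness as well as convergence.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:corr}}\label{sec:proof}

\subsection{Deterministic environments}

The next two theorems are proved in Section \ref{sec:moments}, and the proposition in Section \ref{sec:crude}.

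\begin{theorem}\label{thm:tight}
Given $\gamma$ and $\Gamma$, there are $c,C,n_0$ such that for every $(\gamma,\Gamma)$-regular environment of length $n\ge n_0$ and every $t\ge0$,
\[
\PL[|M_n-\tm_n|>t]\le Ce^{-ct}.
\]
\end{theorem}

\begin{theorem}\label{thm:conv}
Along a stable sequence of environments, the quenched law of $M_n-\tm_n$ converges to a randomly shifted Gumbel law.
\end{theorem}

\begin{proposition}\label{prop:crude}
Given $\Gamma$, there is a $C$ such that $\PL[|M_n-\tm_n|>C\ell(n)^3]\to0$, uniformly over environments with $\max_k|w_k|\le\Gamma$ and $|\cV|\le\Gamma\ell(n)$.
\end{proposition}

\subsection{Random environments}

Let $\cL'$ be an independent copy of the i.i.d.\ sequence $\cL$, and set
\begin{equation}\label{eq:glue}
\cL^{(n)}:=(\cL_1,\dots,\cL_{\lfloor n/2\rfloor},\cL'_{\lceil n/2\rceil},\dots,\cL'_1).
\end{equation}
This vector has the law of $(\cL_1,\dots,\cL_n)$. The following propositions are proved in Section \ref{sec:env}.

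\begin{proposition}\label{prop:env}
\begin{enumerate}[(a)]
\item The sequences $\max_{k\le n}|w_k|$ and $|\cV|/\ell(n)$ are tight under $\mathbb P$.
\item If $\mathbb E[(\log\cL_1)^p]<\infty$ with $p\in(1,4/3]$, then almost surely there is a $\Gamma$ such that $(\cL^{(n)})_n$ is a stable sequence of $(1-1/p,\Gamma)$-regular environments.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:R}
Let $(c_n)$ be any deterministic sequence.
\begin{enumerate}[(a)]
\item If $\mathbb E[(\log\cL_1)^{3/2}]<\infty$, then $R_n$, evaluated in $\cL^{(n)}$, converges in probability to a finite limit $R$.
\item If $\mathbb E[(\log\cL_1)^{3/2}]=\infty$, then $R_n-c_n$ is not tight.
\item If $\mathbb E[(\log\cL_1)^{6/5}]=\infty$, then $(R_n-c_n)/\ell(n)^3$ is not tight.
\end{enumerate}
\end{proposition}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:corr} assuming the statements above]
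For (a) we may take $p\le4/3$. By Proposition \ref{prop:env}(b) and Theorem \ref{thm:conv}, the quenched distribution function of $M_n-\tm_n$ in $\cL^{(n)}$ converges almost surely to the distribution function $F$ of a randomly shifted Gumbel law. Here $F$ depends on $(\cL,\cL')$. So $P[M_n-\tm_n\le x]\to\mathbb E[F(x)]$, which is again of the required form. Part (b) follows from Propositions \ref{prop:crude} and \ref{prop:env}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming the statements above]
Assume (i). The function $F$ above is continuous, so the convergence to it is uniform. Proposition \ref{prop:R}(a) then gives $P[M_n-m_n\le x]\to\mathbb E[F(x-R)]$, which proves (ii). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear.

Suppose that (i) fails, and write $M_n-m_n-c_n=(M_n-\tm_n)+(R_n-c_n)$. If $\mathbb E[(\log\cL_1)^{6/5}]<\infty$, this is not tight by Theorem \ref{thm:corr}(a) and Proposition \ref{prop:R}(b). Otherwise it is not tight by Theorem \ref{thm:corr}(b) and Proposition \ref{prop:R}(c).
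\end{proof}

\section{Details for Theorems \ref{thm:tight} and \ref{thm:conv} -- Moment Computations}\label{sec:moments}

In this section and the next, the environment is $(\gamma,\Gamma)$-regular, and we fix $x\in\R$ and $y\ge-\xi_0$. Constants may also depend on $x$ and $y$, and $n$ is large in terms of all fixed parameters.

\subsection{The reference chain}

We apply Lemma \ref{lem:mto} with $\lambda:=-\vt^{-1}\log\pi_n-x$. By \eqref{eq:tm},
\begin{equation}\label{eq:pos}
V(u)=\tm_n+x-\eta_n(u)\qquad\text{for }|u|=n.
\end{equation}
Lemma \ref{lem:pi} gives $|\lambda|\le C\ell(n)^2$, and Lemma \ref{lem:reg} gives $|n^{-1}\sum_k\theta_k-\vt|\le Cn^{-\gamma}$. Therefore, with constants not depending on $y$,
\begin{equation}\label{eq:lam}
\tth_k\ge1,\quad|\tth_k-\vt|\le C\bk^{-\gamma},\quad|\lambda_k|+|\lambda_n-\lambda_{n-k}|\le C\ell(k)^2,\quad e^{\lambda_n}=(1+o(1))\frac{e^{-\vt x}}{\pi_n}.
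\end{equation}

\begin{definition}\label{def:Q}
Set
\[
g_k:=\bk^{\gamma/4}+\bk^{-3\gamma/4}d_k,\qquad b_k:=y+d_k+g_k,\qquad I:=[-y-1,1].
\]
Let $Z_{s,t}(\eta_s,\eta_t)$ be the integral of \eqref{eq:chain} over $(\eta_k)_{s<k<t}$, with $a_k=\ud_k$ and $c_k=-b_k$. For $z,z'\in I$, let $Q^{z,z'}$ be the corresponding chain on $\{0,\dots,n\}$ with boundary values $z,z'$. Set
\[
Z:=\int_IZ_{0,n}(0,z')\,\mathrm dz',\qquad Q:=Z^{-1}\int_IZ_{0,n}(0,z')\,Q^{0,z'}\,\mathrm dz'.
\]
Finally, for $r\in\N$ set
\[
G_r:=\{\eta_k+d_k\ge g_k\text{ for all $k$ with }\bk\ge r\},\qquad T_r:=\sum_{0<k<n,\ \bk\ge r}\bk^{-\gamma}\ud_k|\eta_k| .
\]
\end{definition}

We call $-b$ the \emph{wall}. Note that $b_k=y+\bk^{\gamma/4}$ at corners, and in particular $b_n=y+1$. By Lemma \ref{lem:reg}, summed over dyadic ranges of $\bk$,
\begin{equation}\label{eq:neg}
\sum_k(\delta_k+\delta'_k)\,\eta_k^-\le C\quad\text{for paths above the wall},\qquad\text{so}\quad Z_{s,t}(\zeta,\zeta')\le C\varphi_{t-s}(\zeta'-\zeta).
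\end{equation}
The next two propositions are proved in Section \ref{sec:barrier}.

\begin{proposition}\label{prop:barr}
The following hold uniformly in $z,z'\in I$.
\begin{enumerate}[(a)]
\item $Q^{z,z'}[|\eta_k|]\le C\sqrt{\bk\ell(\bk)}$. Also $Q^{z,z'}[e^{a|\eta_k|}]\le C_{a,r}$ for $a>0$ and $\bk\le r$.
\item For $1\le k\le n/2$ and all $\zeta\in\R$,
\[
\max\{Z_{k,n}(\zeta,z'),Z_{0,n-k}(z,\zeta)\}\le Z_{0,n}(z,z')\exp\big(C\ell(k)^6(1+|\zeta|/\sqrt k)\big).
\]
\item $Q^{z,z'}[G_r^c]\le Cr^{-\gamma/4}$. Moreover, for some fixed $r$, the event that $G_r$ holds and $\eta_k\ge0$ for all $0<k<n$ with $\bk<r$ has $Q^{z,z'}$-probability at least $c$.
\item $Q^{z,z'}[T_r]\le Cr^{-\gamma/2}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:local}
Along a stable sequence, for each $s$, the law of $(\eta_k,\eta_{n+1-k})_{1\le k\le s}$ under $Q$ converges in total variation.
\end{proposition}

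\subsection{Comparison with the reference chain}

Let $\cN$ be the set of particles $u$ of generation $n$ with $\eta_k(u)\ge-b_k$ for all $k\le n$ and $\eta_n(u)<0$. Put $\sigma_k:=(\eta_k+d_k-\xi_0)^+$ and
\begin{align*}
\Phi&:=\one_{\{\eta_n\ge0\}}e^{w_n\eta_n}\prod_{0<k<n}e^{-(\delta_k'-\ud_k)\eta_k}\prod_{0<k\le n}\big(1-e^{-2\sigma_{k-1}\sigma_k}\big),\\
\Psi&:=\one_{\{\eta_n<0\}}e^{\tth_n\eta_n}\prod_{0<k<n}e^{-(\delta_k-\ud_k)\eta_k}.
\end{align*}
Since $d$ is linear between integers, $1-e^{-2\sigma_{k-1}\sigma_k}$ is the probability that the Brownian bridge on $[k-1,k]$ stays above $\xi_0-d$. Also $\sigma_k>0$ implies $\eta_k\ge-b_k$. Hence $\pi_n=Z\,Q[\Phi]$. Lemma \ref{lem:mto} and \eqref{eq:lam} give, for $F\ge0$,
\begin{equation}\label{eq:first}
\EL\Big[\sum_{u\in\cN}F(\eta(u))\Big]=\alpha_nQ[\Psi F],\qquad\alpha_n:=e^{\lambda_n}Z=(1+o(1))\frac{e^{-\vt x}}{Q[\Phi]}.
\end{equation}
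Let $\Phi^{(s)}$ and $\Psi^{(s)}$ be obtained by deleting from the products all factors with $\bk>s$.

\begin{lemma}\label{lem:comp}
The functions $\Phi,\Psi,\Phi^{(s)},\Psi^{(s)}$ are at most $C$, $Q$-almost surely. Furthermore,
\[
Q[\Phi]\ge c,\qquad Q[\Psi]\ge c,\qquad c\le\alpha_n\le C,\qquad Q\big[|\Phi-\Phi^{(s)}|+|\Psi-\Psi^{(s)}|\big]\le Cs^{-\gamma/4}.
\]
\end{lemma}
\begin{proof}
Boundedness follows from \eqref{eq:neg}. Proposition \ref{prop:barr}(b) with $k=1$ gives, for $z',z''\in I$,
\[
Z_{0,n}(0,z'')\le C\int Z_{0,n-1}(0,\zeta)\varphi(z''-\zeta)\,\mathrm d\zeta\le CZ_{0,n}(0,z').
\]
So the $Q$-density of $\eta_n$ is at least $c$ on $I$. By Lemma \ref{lem:reg}, $\sum_{\bk\ge s}|\delta_k-\delta'_k||\eta_k|\le CT_s$. Proposition \ref{prop:barr}(d) and Markov's inequality now give $Q[\Psi]\ge c$.

Next, intersect $\{\eta_n\ge0\}$ with the event in the second part of Proposition \ref{prop:barr}(c), and with $\{T_1\le C'\}$ for a large constant $C'$. The intersection has probability at least $c$. On it, $\sigma_k\ge1$ for all $k$ and $\sigma_k\ge\bk^{\gamma/4}$ for $\bk\ge r$, so $\Phi\ge c$. This bounds $Q[\Phi]$, and hence $\alpha_n$.

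Finally, on $G_s$ we have $|\Phi-\Phi^{(s)}|+|\Psi-\Psi^{(s)}|\le CT_s+C\sum_{j>s}\exp(-2j^{\gamma/4})$. Parts (c) and (d) of Proposition \ref{prop:barr} finish the proof.
\end{proof}

Let $i_k(\zeta)$ be the intensity of the values $\eta_k(u)$, over those $u$ of generation $k$ whose strict ancestors are all above the wall. Given a particle of generation $k$ with $\eta_k=\zeta$, let $\nu_k(\zeta)$ be the expected number of its descendants in generation $n$ that satisfy the conditions defining $\cN$ at times $k+1,\dots,n$.

\begin{lemma}\label{lem:int}
We have $\nu_0(0)\le C$. With $\varepsilon_k(\zeta):=C\ell(\bk)^6+C\bk^{-\gamma}|\zeta|$,
\[
\nu_k(\zeta)\le e^{-\vt(\zeta+d_k)+\varepsilon_k(\zeta)}\quad(0<k<n),\qquad i_k(\zeta)\le e^{\vt(\zeta+d_k)+\varepsilon_k(\zeta)}\quad(n/2<k<n).
\]
There is an $r_0$ such that $\varepsilon_k(\zeta)\le\frac\vt2|\zeta+d_k|$ whenever $\bk\ge r_0$ and $|\zeta+d_k|\ge g_k$.
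\end{lemma}
\begin{proof}
The bound on $\nu_0(0)$ is contained in \eqref{eq:first}. By \eqref{eq:Y} and \eqref{eq:neg},
\[
\nu_k(\zeta)\le Ce^{\lambda_n-\lambda_k-\vt d_k-\tth_{k+1}\zeta}\int_IZ_{k,n}(\zeta,z')\,\mathrm dz',\qquad i_k(\zeta)\le Ce^{\lambda_k+\vt d_k+\tth_k\zeta}Z_{0,k}(0,\zeta).
\]
For $\nu_k$ with $k>n/2$, bound the integral by $C$ and use \eqref{eq:lam}. For $\nu_k$ with $k\le n/2$, and for $i_k$, integrate Proposition \ref{prop:barr}(b) over $z'\in I$, and use \eqref{eq:lam} and $e^{\lambda_n}Z\le C$. The last claim holds because $|\zeta|\le|\zeta+d_k|+d_k$, and because $(\ell(\bk)^6+\bk^{-\gamma}d_k)/g_k\to0$ uniformly as $\bk\to\infty$.
\end{proof}

\subsection{Upper bound on the right tail}

Let $\mathcal C_y$ be the event that $\eta_k(u)<-b_k$ for some $k\le n$ and some $u$ with $|u|=k$. It decreases in $y$.

\begin{proposition}\label{prop:cross}
For every $\varepsilon>0$ there is a $y$ such that $\PL[\mathcal C_y]\le\varepsilon$ for all large $n$, uniformly over $(\gamma,\Gamma)$-regular environments.
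\end{proposition}
\begin{proof}
Consider a path that first goes below the wall at a time $k\le n/2$. Since $\sum_{j<k}\delta_j=\tth_k-\tth_1$,
\begin{align*}
Y_{0,k}&\le\vt d_k+\lambda_k-\tth_k(y+d_k+g_k)+\sum_{j<k}\delta_j(y+\bar j^{\gamma/4})\\
&\le-y+C\ell(\bk)^2+C\bk^{-\gamma}d_k-g_k\le C-y,
\end{align*}
where $C$ does not depend on $y$. The events of a first crossing at different times are disjoint. So by Lemma \ref{lem:mto}, a crossing by time $n/2$ has probability at most $e^{C-y}$. Fix $y$ so that this is at most $\varepsilon/3$.

By Lemma \ref{lem:int}, for $r\ge r_0$ the expected number of first crossings at times in $(n/2,n-r]$ is at most
\[
\sum_{n/2<k\le n-r}\int_{-\infty}^{-b_k}i_k(\zeta)\,\mathrm d\zeta\le C\sum_{j\ge r}e^{-\vt j^{\gamma/4}/2}.
\]
Fix $r$ so that this is at most $\varepsilon/3$.

The particles of generation $n-r$ that have not crossed have intensity at most $e^{C_r(1+|\zeta|)}\one_{\{\zeta\ge-C_r\}}$. By regularity, each has at most $C_r$ descendants up to generation $n$. The displacements of these descendants are normal, with means and variances at most $C_r$. So for a large $y'\ge y$, the expected number of these descendants with $\eta<-y'$ is at most $\varepsilon/3$. Altogether $\PL[\mathcal C_{y'}]\le\varepsilon$.
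\end{proof}

\subsection{Lower bound on the right tail, proof of Theorem \ref{thm:tight}}

For $r\ge r_0$ let $\cN_r:=\{u\in\cN:\eta(u)\in G_r\}$. For $0\le k<n$, let $\Lambda_k$ be the number of pairs $(u,u')\in\cN_r\times\cN$ with $|u\wedge u'|=k$. Given the path of $u$, the expected number of such $u'$ is at most $\nu_k(\eta_k(u))$. By \eqref{eq:first}, Lemmata \ref{lem:comp} and \ref{lem:int}, and Proposition \ref{prop:barr}(a),(c),
\begin{equation}\label{eq:second}
\EL|\cN\setminus\cN_r|\le Cr^{-\gamma/4},\qquad
\EL[\Lambda_k]\le CQ[\one_{G_r}\nu_k(\eta_k)]\le\begin{cases}Ce^{-\vt\bk^{\gamma/4}/2},&\bk\ge r,\\ C_r,&\bk<r.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tight} assuming Proposition \ref{prop:barr}]
Take $x=0$ and $y=-\xi_0$. By \eqref{eq:first} and Lemma \ref{lem:comp}, $c\le\EL|\cN|\le C$. By \eqref{eq:second} we can fix $r$ such that $\EL|\cN_r|\ge c$ and $\EL[|\cN_r|^2]\le C$. The Cauchy--Schwarz inequality and \eqref{eq:pos} give $\PL[M_n>\tm_n]\ge c_0$ for a constant $c_0>0$. By Proposition \ref{prop:cross} there is a $y'$ with $\PL[M_n>\tm_n+y'+1]\le\PL[\mathcal C_{y'}]\le c_0/2$. So the density $f$ of $M_n-\tm_n$ satisfies $f(x_0)\ge c$ at some $x_0\in[0,y'+1]$.

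The density $f$ is log-concave. Indeed, $M_n$ is built from the constant $0$ by alternately adding an independent normal variable and taking the maximum of i.i.d.\ copies. Both operations preserve log-concavity of the density, by Fact \ref{fact:chain}(b) and because the maximum of $L$ copies has density $LF^{L-1}F'$, where $F$ is their distribution function.

Put $t_0:=2e/f(x_0)\le C$. Then $f(x_0\pm t_0)\le f(x_0)/e$, since otherwise $\int f\ge2$. By log-concavity, $f(x_0\pm t)\le f(x_0)e^{-t/t_0}$ for $t\ge t_0$. Integrating gives $\PL[|M_n-\tm_n-x_0|>t]\le4e^{1-t/t_0}$ for $t\ge t_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}

We assume Propositions \ref{prop:barr} and \ref{prop:local}. Fix $r\ge r_0$, and let $\mathcal F_r$ be generated by the first $r$ generations. Call a particle of generation $n-r$ \emph{successful} if it has a descendant in $\cN$. For $|v|=r$, let $N_v$ be the number of successful descendants of $v$, and set
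\[
e_v:=\EL[N_v\mid\mathcal F_r],\qquad q_v:=\PL[N_v\ge1\mid\mathcal F_r].
\]

\emph{Step 1: Poisson approximation.} Suppose $N_v\ge2$. Then each successful descendant of $v$ has a descendant $u\in\cN$ that either lies outside $\cN_r$ or is the first member of a pair counted by some $\Lambda_k$ with $r\le k<n-r$. By \eqref{eq:second},
\[
\EL\Big[\sum_v(e_v-q_v)\Big]=\EL\Big[\sum_v(N_v-1)^+\Big]\le Cr^{-\gamma/4}.
\]
Next, $q_v$ is at most $\min\{1,\nu_r(\eta_r(v))\}$, and also at most the conditional expected number of descendants of $v$ in $\cN$. So \eqref{eq:first}, Lemma \ref{lem:int} and Proposition \ref{prop:barr}(c) give
\[
\EL\Big[\sum_vq_v^2\Big]\le\alpha_nQ\big[\Psi\min\{1,\nu_r(\eta_r)\}\big]\le Cr^{-\gamma/4}.
\]
We have $\PL[\cN=\emptyset\mid\mathcal F_r]=\prod_v(1-q_v)$ and $|1-q_v-e^{-e_v}|\le q_v^2+e_v-q_v$. Outside $\mathcal C_y$, the events $\{\cN=\emptyset\}$ and $\{M_n\le\tm_n+x\}$ coincide. Hence
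\begin{equation}\label{eq:poisson}
\Big|\PL[M_n\le\tm_n+x]-\EL\Big[\exp\Big(-\sum_ve_v\Big)\Big]\Big|\le\PL[\mathcal C_y]+Cr^{-\gamma/4}.
\end{equation}

\emph{Step 2: Convergence of $\sum_v e_v$.} For $u\in\cN$, let $\chi(\eta_{n-r}(u),\dots,\eta_n(u))\in[0,1]$ be the conditional expectation, given the path of $u$, of $1/|\{u'\in\cN:u'_{n-r}=u_{n-r}\}|$. Summing this reciprocal over $u\in\cN$ counts each successful particle once. So for $F\ge0$,
\begin{equation}\label{eq:ev}
\EL\Big[\sum_{|v|=r}e_vF(\eta_1(v),\dots,\eta_r(v))\Big]=\alpha_nQ[\Psi\chi F(\eta_1,\dots,\eta_r)].
\end{equation}
The function $\chi$ is determined by finitely many normal steps and by the values $\cL_k,\tth_k,b_k$ with $k>n-r$. These values converge by Lemma \ref{lem:reg}, so $\chi$ converges pointwise. Likewise $\Phi^{(s)}$ and $\Psi^{(s)}$ converge pointwise, as functions of the finitely many coordinates on which they depend. None of the limits depends on $x$, because $\lambda/n\to0$.

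By Proposition \ref{prop:local} and Lemma \ref{lem:comp}, letting $n\to\infty$ and then $s\to\infty$, $Q[\Phi]$ converges to a positive limit. For the same reason the measure on $\R^r$ defined by the right side of \eqref{eq:ev} converges in total variation. By \eqref{eq:first}, its limit is $e^{-\vt x}$ times a measure with a density that does not depend on $x$.

Now $e_v=F_n(V(v_1),\dots,V(v_r))$ for a function $F_n$ common to all $v$. The change of variables $V(v_k)=\sum_{j\le k}\tth_j-\eta_k(v)$ involves a convergent translation, and translations are continuous in $L^1(\R^r)$. The size of generation $r$ is eventually constant. It follows that $F_n$ converges in $L^1$ of the law of $(V(v_k))_{k\le r}$. Therefore $\sum_ve_v\to e^{-\vt x}\Xi_{y,r}$ in $L^1$, for a random variable $\Xi_{y,r}\ge0$ that does not depend on $x$.

\emph{Step 3: Conclusion.} In \eqref{eq:poisson} let $n\to\infty$, then $r\to\infty$, then $y\to\infty$. By Proposition \ref{prop:cross}, $F(x):=\lim_n\PL[M_n\le\tm_n+x]$ exists. A diagonal choice gives $y_j,r_j$ such that $F(x)=\lim_jE[\exp(-e^{-\vt x}\Xi_{y_j,r_j})]$ for all rational $x$. Let $\Xi\in[0,\infty]$ be a subsequential limit in law of $\Xi_{y_j,r_j}$. Then $F(x)=E[\exp(-e^{-\vt x}\Xi)]$ for rational $x$, and by monotonicity for all $x$. Theorem \ref{thm:tight} forces $0<\Xi<\infty$ almost surely. \qed

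\section{Barrier Computations -- Proof of Propositions \ref{prop:barr} and \ref{prop:local}}\label{sec:barrier}

The properties of $d$, $\ud$ and $\cV$ used here are invariant under $k\mapsto n-k$. It is therefore enough to prove estimates near time $0$.

\subsection{Proof of Proposition \ref{prop:barr}(a)}

The sequence $\omega_k:=3\sqrt{\bk\ell(\bk)}$ is concave. Let $\beta$ be a standard Gaussian bridge from $0$ to $0$ on $\{0,\dots,n\}$. The variance of $\beta_k$ is at most $\bk$, so a union bound shows that $\beta+\omega\ge0$ with probability at least $1/2$. Conditioned on this event, $\beta+\omega$ is a chain with boundary values $3$, with $c_k=0$, and with $a_k=\omega_{k+1}-2\omega_k+\omega_{k-1}\le0$. By Fact \ref{fact:chain}(a) it dominates $Q^{z,z'}$. Hence
\[
Q^{z,z'}\big[\eta_k>\omega_k+t\sqrt{\bk}\,\big]\le2e^{-t^2/2}\qquad(t\ge0).
\]
Together with $\eta_k\ge-b_k\ge-C\bk$, this gives the bound on exponential moments.

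Given its values at the corners, $\eta$ dominates a concatenation of free Gaussian bridges, again by Fact \ref{fact:chain}(a). At corners $\eta_k\ge-y-\bk^{\gamma/4}$, and the right side is convex in $k$. So $Q^{z,z'}[\eta_k]\ge-y-\bk^{\gamma/4}$ for all $k$. The first claim follows from $|\eta_k|=2\eta_k^+-\eta_k$. \qed

\subsection{A crude lower bound}

\begin{lemma}\label{lem:high}
Let $1\le t\le3n/4$, let $v$ be the last corner strictly before $t$, and let $z\in I$ and $\zeta\ge t^\gamma$. The paths with $\eta_k\ge k^\gamma$ for all $0<k<t$ contribute at least $\exp(-C\ell(t)^3-\zeta^2/(t-v))$ to $Z_{0,t}(z,\zeta)$.
\end{lemma}
\begin{proof}
At each corner $0<k<t$ require $\eta_k\in[k^\gamma,k^\gamma+1]$. There are at most $C\ell(t)$ such corners. At each of them $e^{-\ud_k\eta_k}\ge c$, because $\ud_k\le C\bk^{-\gamma}$ and $k\le3\bk$. The normal density of each increment between consecutive corners is at least $ct^{-1/2}$. The density of the last increment, from $v$ to $t$, is at least $ct^{-1/2}\exp(-\zeta^2/(t-v))$.

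It remains to bound from below the probability that each bridge between these times stays above $k^\gamma$. Consider one on $[s,s+m]$, and put $j^*:=\min\{j,m-j\}$. At time $s+j$, the chord between its endpoints is at least $(s+j)^\gamma-C-(j^*)^\gamma$. Let $\beta$ be the centred bridge and $f_j:=C'\sqrt{\ell(m)j^*}$. For a large constant $C'$, we have $f_j\ge C+(j^*)^\gamma$ for $0<j<m$, and the symmetric event $\{|\beta|\le f\}$ has probability at least $1/2$. By the Cameron--Martin formula and Jensen's inequality,
\[
\mathbf P[\beta\ge f]\ge\mathbf P[|\beta-2f|\le f]\ge\frac12\exp\Big(-2\sum_j(f_j-f_{j-1})^2\Big)\ge e^{-C\ell(t)^2}.
\]
Multiplying over at most $C\ell(t)$ bridges proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:barr}(b)}

Let $1\le k\le n/2$ and $k':=\max\{k,k_0\}$, where $k_0$ is a large constant. By regularity there is an interval $[t-m,t+m]\subset(k',5k'/4]$, with integers $t,m$ and $m\ge ct/\ell(t)$, that contains no corner. By part (a) we can choose $A=C\sqrt{t\ell(t)}\ge t^\gamma$ such that $|\eta_{t-m}|,|\eta_t|,|\eta_{t+m}|\le A$ with $Q^{z,z'}$-probability at least $1/2$.

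To a path in this event add the tent function of height $5A$ supported on $[t-m,t+m]$. The new path is still above the wall, and $\sum_j\ud_j\eta_j$ is unchanged. The Gaussian weight is multiplied by
\[
\exp\Big(-\frac{5A}m(2\eta_t-\eta_{t-m}-\eta_{t+m})-\frac{25A^2}m\Big)\ge e^{-45A^2/m}.
\]
Therefore
\begin{equation}\label{eq:window}
Q^{z,z'}[|\eta_t|\le A]\ge\frac12,\qquad Q^{z,z'}[4A\le\eta_t\le6A]\ge e^{-C\ell(t)^2}.
\end{equation}
For $\zeta\in[2A,6A]$ the lower bound in Lemma \ref{lem:high} is at least $e^{-C\ell(t)^3}$, while $Z_{0,t}(z,\zeta)\le C$ by \eqref{eq:neg}. Conditioning on $\eta_t$ and using \eqref{eq:window}, we obtain for later use
\begin{equation}\label{eq:high}
Q^{z,z'}[\eta_j\ge j^\gamma\text{ for all }1\le j\le k]\ge e^{-C\ell(k)^3}.
\end{equation}

The function $H(\zeta):=Z_{t,n}(\zeta,z')/Z_{0,n}(z,z')$ is positive and log-concave on $\R$. The density of $\eta_t$ is $Z_{0,t}(z,\zeta)H(\zeta)$ on $[-b_t,\infty)$. By \eqref{eq:window} and \eqref{eq:neg}, there are $\zeta_1\in[-A,A]$ and $\zeta_3\in[4A,6A]$ at which $\log H\ge-C\ell(t)^3$. The density integrates to one, so by Lemma \ref{lem:high} there is $\zeta_2\in[2A,3A]$ at which $\log H\le C\ell(t)^3$.

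By concavity, to the right of $\zeta_2$ the function $\log H$ lies below its secant through $\zeta_1$ and $\zeta_2$. To the left of $\zeta_2$ it lies below its secant through $\zeta_2$ and $\zeta_3$. So
\[
\log H(\zeta)\le C\ell(t)^3(1+|\zeta|/\sqrt t)\qquad\text{for all }\zeta\in\R.
\]
Finally, \eqref{eq:neg} gives
\[
\frac{Z_{k,n}(\zeta,z')}{Z_{0,n}(z,z')}\le C\int\varphi_{t-k}(\zeta'-\zeta)H(\zeta')\,\mathrm d\zeta'\le\exp\big(C\ell(t)^6+C\ell(t)^3|\zeta|/\sqrt t\big).
\]
This proves the claim, as $k\le t\le Ck$. \qed

\subsection{Proof of Proposition \ref{prop:barr}(c) and (d)}

Let $k\le n/2$ be large and put $s:=k^{-\gamma/2}$. Let $D$ be the set of paths above the wall, and let $D'\subset D$ be the event in \eqref{eq:high}. For a path in $(1-s)D+sD'$ and $k/2\le j\le k$,
\[
\eta_j+d_j\ge-y-g_j+s(j^\gamma+d_j)\ge-y-g_j+ck^{\gamma/4}g_j\ge g_j .
\]
Since $Q^{z,z'}[D]=1$, Fact \ref{fact:chain}(b) and \eqref{eq:high} give
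\[
Q^{z,z'}[\eta_j+d_j\ge g_j\text{ for all }k/2\le j\le k]\ge\exp\big(-Ck^{-\gamma/2}\ell(k)^3\big).
\]
A union bound over the powers of two and $k=\lfloor n/2\rfloor$, from both ends, yields $Q^{z,z'}[G_r^c]\le Cr^{-\gamma/4}$. Fix $r$ such that this is at most $1/2$. The event $G_r$, the event \eqref{eq:high} with $k=r$, and the time reversal of the latter are all increasing. The rest of (c) thus follows from the FKG inequality.

For (d), let $k\le n/2$. Relative to the free walk started at $z$, the law of $(\eta_1,\dots,\eta_k)$ has density at most $\exp(-\sum_{j\le k}\ud_j\eta_j)Z_{k,n}(\eta_k,z')/Z_{0,n}(z,z')$. Relative entropy is non-negative, so parts (b) and (a) give
\[
Q^{z,z'}\Big[\sum_{j\le k}\ud_j\eta_j\Big]\le C\ell(k)^6\big(1+Q^{z,z'}[|\eta_k|]/\sqrt k\big)\le C\ell(k)^7 .
\]
By \eqref{eq:neg} the same bound holds with $|\eta_j|$ in place of $\eta_j$. Multiplying by $k^{-\gamma}$ and summing over the same values of $k$ as before proves (d). \qed

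\subsection{Proof of Proposition \ref{prop:local}}

Let $\eta$ and $\eta'$ be chains on $\{0,\dots,t\}$ that differ only in their boundary values $\zeta<\zeta'$ at $t$. Then $\eta'$ dominates $\eta$. On the other hand, $\eta'_k-(\zeta'-\zeta)k/t$ is a chain with the same boundary values and the same $a_k$ as $\eta$, but with lower $c_k$. It is therefore dominated by $\eta$. So under a monotone coupling,
\[
E|\eta_k'-\eta_k|=E\eta_k'-E\eta_k\le(\zeta'-\zeta)k/t .
\]
Fix $t>s$. Under $Q^{0,0}$, given $\eta_t$ and $\eta_{n-t}$, the two outer pieces of the path are independent chains. By the last display and Proposition \ref{prop:barr}(a), the law of $(\eta_k,\eta_{n-k})_{1\le k\le s}$ is within Wasserstein distance $C_s\sqrt{\ell(t)/t}$ of the law obtained by setting both boundary values to $0$. The latter converges as $n\to\infty$, by Lemma \ref{lem:reg}. As $t$ is arbitrary, the law of $(\eta_k,\eta_{n-k})_{1\le k\le s}$ under $Q^{0,0}$ converges weakly.

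To obtain $Q$ from $Q^{0,0}$, sample a new endpoint $z'$ uniformly from $I$ and reweight by $\exp(z'\eta_{n-1}-z'^2/2)$. This weight is continuous, and it is bounded in $L^2$ by Proposition \ref{prop:barr}(a). So weak convergence also holds under $Q$, for every $s$.

Finally, the conditional density of $(\eta_k,\eta_{n+1-k})_{1\le k\le s}$ given $(\eta_{s+1},\eta_{n-s})$ is explicit. It depends continuously, in $L^1$, on these two values and on finitely many of the convergent parameters $\ud_k,b_k$. Hence weak convergence of $(\eta_{s+1},\eta_{n-s})$ implies the asserted convergence in total variation. \qed

\section{Crude Bounds on the Maximum -- Proof of Proposition \ref{prop:crude}}\label{sec:crude}

By Lemma \ref{lem:pi} we may replace $\tm_n$ by $\sum_k\theta_k$. We use Lemma \ref{lem:mto} with $\lambda=0$. Let $t>0$. If $k$ is the first corner at which $\eta_k<-t$, then $Y_{0,k}\le-\theta_kt+t\sum_{j<k}\delta_j=-\theta_1t$. These events are disjoint and $n$ is a corner, so $\PL[M_n>\sum_k\theta_k+t]\le e^{-t}$.

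For the lower bound let $h:=\lceil\ell(n)^3\rceil$. For $|v|=h$, let $N_v$ count the descendants $u$ of $v$ in generation $n$ for which $\eta_k(u)-\eta_h(v)$ is at least $-1$ for all $k>h$ and lies in $[0,1]$ at all corners $k>h$. By \eqref{eq:Y} and the estimate in the proof of Lemma \ref{lem:pi},
\[
\EL[N_v]\ge\exp(-\vt d_h-C\ell(n)^2).
\]
By \eqref{eq:Y} again, a particle of generation $k\ge h$ that obeys these constraints has on average at most $e^{\theta_n+\theta_{k+1}}\le C$ descendants counted by $N_v$. So $\EL[N_v^2]\le Cn\,\EL[N_v]$, and $\PL[N_v\ge1]\ge\exp(-\vt d_h-C\ell(n)^2)$.

By \eqref{eq:pop}, generation $h$ has at least $2^he^{\vt d_h}$ particles. By Markov's inequality, with probability at least $1-2e^{-h/2}$ at least half of them satisfy $V(v)\ge-h$. The $N_v$ are i.i.d.\ and independent of the first $h$ generations, and $2^he^{-C\ell(n)^2}\to\infty$. So with probability tending to one, $N_v\ge1$ for one of these particles. In that case
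\[
M_n\ge-h-1+\sum_{k>h}\theta_k\ge\sum_{k\le n}\theta_k-Ch. \tag*{\qed}
\]

\section{Control of the Environment -- Proof of Propositions \ref{prop:env} and \ref{prop:R}}\label{sec:env}

Now $W$ is a centred random walk, and constants may depend on the law of its step $X:=W_1$.

\begin{fact}[{\cite[Theorem 1]{AP}}]\label{fact:AP}
Let $j_1,j_2,\dots$ be the cycle lengths of a uniform permutation of $n$ elements, and let $W^{(1)},W^{(2)},\dots$ be independent copies of $W$, independent of the permutation. Then $(w_1,\dots,w_n)$ has the law of the non-decreasing rearrangement of the list in which $W^{(i)}_{j_i}/j_i$ appears $j_i$ times, for each $i$. No continuity of the step distribution is required.
\end{fact}

We also use three standard properties of uniform permutations, see \cite{ABT}. The mean number of cycles of length $j\le n$ is $1/j$. For fixed $L$, the numbers of cycles of lengths $j\le L$ converge jointly to independent Poisson variables with these means. The total number $S_n$ of cycles satisfies $E[2^{S_n}]=n+1$.

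\begin{proof}[Proof of Proposition \ref{prop:env}]
By Fact \ref{fact:AP}, $|\cV|$ is dominated by $1+S_n$, so
\begin{equation}\label{eq:corners}
\mathbb P\big[|\cV|>1+3\log_2(n+1)\big]\le(n+1)^{-2}.
\end{equation}
Also $w_1=\min_kW_k/k$ and $w_n=\max_k(W_n-W_{n-k})/k$ are tight by the strong law of large numbers. This proves (a).

For (b), the Marcinkiewicz--Zygmund strong law shows that the walks built from $\cL$ and from $\cL'$ are almost surely $O(k^{1/p})$. This gives the first condition in Definition \ref{def:reg}. A corner of the minorant on $[0,n]$ that lies in a subinterval is also a corner of the minorant on that subinterval. By \eqref{eq:corners} and the Borel--Cantelli lemma, the environments $(\cL_1,\dots,\cL_k)$ and $(\cL'_k,\dots,\cL'_1)$ almost surely have $O(\ell(k))$ corners. This gives the second condition. For $k>n/2$, both conditions follow by combining the bounds for the two halves. Stability is clear from \eqref{eq:glue}.
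\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:R}]
With $\theta=\sqrt{\vt^2+2\vt w}$, we have $\rho(0)=0$ and
\[
\rho'(w)=\frac{(\theta-\vt)^2(\theta+2\vt)}{2\vt^2\theta}.
\]
In the relevant range $\theta\ge1$ this lies between $c\min\{1,w^2\}$ and $Cw^2$. Hence
\begin{equation}\label{eq:rho}
|\rho(w)|\le C|w|^3,\qquad|\rho(w)-\rho(w')|\ge c\min\{1,|w-w'|\}^3 .
\end{equation}
By Fact \ref{fact:AP}, $R_n$ has the law of $\sum_ij_i\,\rho(W^{(i)}_{j_i}/j_i)$.

(a) Put $t_j:=j^{1/3}\mathbb E[|X|;|X|>j^{2/3}]\le\mathbb E|X|^{3/2}$. Truncating the steps at $j^{2/3}$ and using $\mathbb E[X]=0$,
\[
\mathbb E\big[\min\{1,|W_j|^3j^{-2}\}\big]\le\mathbb E\big[\min\{1,W_j^2j^{-4/3}\}\big]\le j\,\mathbb P[|X|>j^{2/3}]+j^{-1/3}\mathbb E[X^2;|X|\le j^{2/3}]+t_j^2 .
\]
By Fubini's theorem, each of the sums $\sum_j\mathbb P[|X|>j^{2/3}]$, $\sum_jj^{-4/3}\mathbb E[X^2;|X|\le j^{2/3}]$ and $\sum_jt_j/j$ is at most $C\,\mathbb E|X|^{3/2}$. So $\sum_jj^{-1}\mathbb E[\min\{1,|W_j|^3j^{-2}\}]<\infty$.

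By \eqref{eq:rho}, the contribution to $\sum_k|\rho(w_k)|$ of the cycles longer than $L$ therefore tends to $0$ in probability as $L\to\infty$, uniformly in $n$. The other cycles supply on average at most $L$ of the slopes $w_k$. By Proposition \ref{prop:env}(b) and Lemma \ref{lem:reg}, $\max_{\bk\ge r}|w_k|\to0$ in probability as $r\to\infty$, uniformly in $n$. Hence the same is true of $\sum_{\bk\ge r}|\rho(w_k)|$. For fixed $r$, the sum $\sum_{\bk<r}\rho(w_k)$ converges almost surely along $\cL^{(n)}$, by Lemma \ref{lem:reg}. Thus $R_n$ is Cauchy in probability.

(b) Let $W'$ be an independent copy of $W$ and put $q(t):=\mathbb P[|W_1-W_1'|\ge t]$. The symmetrization inequality \cite[Section V.5]{Fe} gives
\begin{equation}\label{eq:levy}
\mathbb P[|W_j-W'_j|\ge t]\ge\tfrac12\big(1-e^{-jq(t)}\big).
\end{equation}
By assumption $\sum_jq(j^{2/3})=\infty$. Cauchy condensation gives $\sum_j\min\{1/j,q(j^{2/3})\}=\infty$, and so
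\begin{equation}\label{eq:div}
\sum_jj^{-1}\,\mathbb P[|W_j-W'_j|\ge j^{2/3}]=\infty .
\end{equation}
Realize $R_n$ as the sum over cycles above, and define $R_n'$ with the same cycles but independent walks. Given the cycles, $R_n-R_n'$ is a sum of independent symmetric terms. By \eqref{eq:rho}, there is a $c_1>0$ such that the term of a cycle of length $j$ has absolute value at least $c_1$ whenever its two walks differ by at least $j^{2/3}$ at time $j$. Let $J_n$ be the number of terms of absolute value at least $c_1$. By \eqref{eq:div} and the Poisson limit for short cycles, $J_n\to\infty$ in probability.

Given the absolute values of the terms, their signs are independent and uniform. By the Littlewood--Offord inequality of Erd\H os \cite{E}, the conditional probability that the sum lies in a given interval of length $c_1$ is at most $C/\sqrt{J_n}$. So $|R_n-R_n'|\to\infty$ in probability. As $R_n'$ has the law of $R_n$, the sequence $R_n-c_n$ is not tight.

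(c) We have $nq(n^{4/5})\ge1$ for infinitely many $n$, since otherwise $q(t)=O(t^{-5/4})$ and $\mathbb E|X|^{6/5}<\infty$. Take such an $n$. With probability at least $1/2$ the longest cycle has length greater than $n/2$. Define $R_n'$ by resampling only the walk of the longest cycle. By \eqref{eq:levy} and \eqref{eq:rho}, with probability at least $c$,
\[
|R_n-R_n'|\ge cn\,(n^{4/5}/n)^3=cn^{2/5}.
\]
Hence $\mathbb P[|R_n-c_n|\ge cn^{2/5}/2]\ge c/2$ for infinitely many $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:quenched}}\label{sec:quenched}

Choose $L$ with $\mathbb P[\cL_1=L]>0$ and $\theta:=\sqrt{2\log L}>\vt$. Put $w:=(\theta^2-\vt^2)/(2\vt)>0$, so that $\rho(w)>0$. Suppose that $n$ is large, that $(\cL_1,\dots,\cL_n)$ is $(\gamma,\Gamma)$-regular, and that $\cL_{n+1}=\dots=\cL_{n+h}=L$. We claim that, with $C$ independent of $n$ and $h$,
\begin{equation}\label{eq:run}
p_{n+h}\le Cp_ne^{-hw^2/2}.
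\end{equation}

We use the notation of Section \ref{sec:moments} for the first $n$ generations, with $y=-\xi_0$. On the event that $\xi_0+B\le W$ on $[0,n-r]$, the variable $\zeta:=\check W_{n-r}-B_{n-r}$ is at least $-C_r$. By the Cameron--Martin formula and \eqref{eq:neg}, its density on this event is at most
\[
C\exp\Big(-\frac12\sum_{k\le n-r}w_k^2+w_{n-r}\zeta\Big)Z_{0,n-r}(0,\zeta)\le C_r\,p_n\exp(Cr^{-\gamma}|\zeta|).
\]
The inequality uses Proposition \ref{prop:barr}(b), the bound $Z\le C\pi_n$ from Lemma \ref{lem:comp}, and \eqref{eq:tm}. Fix $r$ with $Cr^{-\gamma}\le w/2$. The event defining $p_{n+h}$ requires $B_{n+h}-B_{n-r}\ge hw+\zeta-C_r$. By Chernoff's bound with parameter $w$, this has probability at most $C_re^{-w\zeta-hw^2/2}$. Integrating over $\zeta\ge-C_r$ proves \eqref{eq:run}.

From \eqref{eq:run} we get
\[
m_{n+h}-m_n\le h\Big(\vt+w-\frac{w^2}{2\vt}\Big)+C=h(\theta-\rho(w))+C.
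\]
On the other hand, $M_{n+h}-M_n$ stochastically dominates the maximum at time $h$ of the homogeneous $L$-ary branching random walk. Divided by $h$, that maximum converges to $\theta$ in probability \cite{Bi}. So for all large $h$,
\begin{equation}\label{eq:jump}
\PL\big[(M_{n+h}-m_{n+h})-(M_n-m_n)\ge h\rho(w)/2\big]\ge1/2 .
\end{equation}

Let $\varepsilon>0$. By Proposition \ref{prop:env}(b) there are $\gamma,\Gamma$ such that, for each $n$, $(\cL_1,\dots,\cL_n)$ is $(\gamma,\Gamma)$-regular with probability at least $1-\varepsilon$. So with probability at least $1-\varepsilon$ this happens for infinitely many $n$. Apply L\'evy's conditional Borel--Cantelli lemma along the residue classes modulo $h$. It shows that almost surely on this event, for every $h$, infinitely many of these $n$ are followed by $h$ entries equal to $L$. Then \eqref{eq:jump} holds for arbitrarily large $h$ and suitable $n$, which rules out tightness under $\PL$. Since $\varepsilon$ was arbitrary, the theorem follows. \qed

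\end{document}
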